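\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\theoremstyle{definition}
\newtheorem{os}[te]{Remark}
\newtheorem{ex}[te]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathfrak{H}}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{Relaxation patterns and conjugate kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meerschaert and Toaldo showed that two conjugate Bernstein functions define relaxation equations with the same classical solution, and described the monotonicity and decay of that solution. A short proof of their theorem is given here. Their Fourier estimates and renewal theory are replaced by an elementary observation: two monotone kernels whose convolution equals one cannot jump. The extra regularity assumptions on the L\'evy measure, and the growth restriction on solutions, are no longer needed.
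\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A disordered material often returns to equilibrium more slowly than any exponential. One way to model this is to give the relaxation equation a memory kernel, which can be attached either to the time derivative or to the restoring term. Meerschaert and Toaldo \cite[Thm 2.1]{MT} proved that the two choices are equivalent when the kernels come from conjugate Bernstein functions. The common solution $q$ is the moment generating function of an inverse subordinator.

The hard part of their theorem is that $q$ is continuously differentiable in time. Their proof obtains smooth transition densities for the subordinator from a Fourier estimate of Orey \cite{Orey}, invokes a theorem of Kallenberg for the continuity of the renewal density, and joins the two by a uniform integrability argument. These tools require extra assumptions on the L\'evy measure. Other treatments either restrict attention to completely monotone kernels, as in Kochubei \cite{Koch}, or use a notion of solution in which $q$ itself need not be differentiable, as in Chen \cite{Chen} and Ascione \cite{Asc}.

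In this paper we prove the whole theorem without using transition densities. For a special subordinator without drift, we assume only that the L\'evy measure is infinite, which is also necessary. The Hilbert space version \cite[Thm 2.5]{MT} then follows under the same assumption. No result of \cite{MT} is used.

The fractional case shows how the argument goes. For $0<\beta<1$ the two kernels are $k(t)=t^{-\beta}/\Gamma(1-\beta)$ and $M(t)=t^{\beta-1}/\Gamma(\beta)$, and the solution is the Mittag-Leffler function $q=E_\beta(\lambda t^\beta)$, $\lambda\leq0$. Its derivative is $\lambda r$, where $r(t)=t^{\beta-1}E_{\beta,\beta}(\lambda t^\beta)$ satisfies
\[
0\leq r\leq M,\qquad r=M+\lambda\, M*r .
\]
These two relations hold almost everywhere in the general case, and they show that $r$ is continuous as soon as $M$ is. The continuity of $M$ is forced by the identity $k*M=1$. Indeed, since $k(0+)=\infty$, a downward jump of $M$ would make $k*M$ decrease at an infinite rate.

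\section{Relaxation patterns}

\subsection{Some facts on Bernstein functions and convolutions}
We write $\widetilde w(\phi)=\int_0^\infty e^{-\phi t}w(t)\,dt$ for $\phi>0$, and $(v*w)(t)=\int_0^t v(s)w(t-s)\,ds$, so that $1*w$ is the primitive of $w$. The uniqueness theorem for Laplace transforms is used without comment.

A Bernstein function has the form
\begin{equation}\label{bern}
f(\phi)=a+b\phi+\int_0^\infty(1-e^{-\phi s})\,\nu(ds),
\end{equation}
where $a,b\geq0$ and $\int_0^\infty(s\wedge1)\,\nu(ds)<\infty$. Its tail $\bar\nu(t)=a+\nu(t,\infty)$ is non-increasing, is integrable near zero, and has Laplace transform $f(\phi)/\phi-b$. One calls $f$ special if its conjugate $f^\star(\phi)=\phi/f(\phi)$ is a Bernstein function too. The tail of $f^\star$ is then denoted by $\bar\nu^\star$. Our standing assumption is
\begin{equation}\label{H}
f\text{ is special},\qquad b=0,\qquad \nu(0,\infty)=\infty .
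\end{equation}
The last two conditions together say that $f(\phi)/\phi\to0$ and $f(\phi)\to\infty$ as $\phi\to\infty$. Conjugation exchanges these limits, so $f^\star$ also satisfies \eqref{H}. With the abbreviations $k=\bar\nu$ and $M=\bar\nu^\star$, we therefore have
\begin{equation}\label{kM}
\widetilde k(\phi)=\frac{f(\phi)}{\phi},\qquad \widetilde M(\phi)=\frac1{f(\phi)},\qquad k(0+)=M(0+)=\infty .
\end{equation}

Let $\sigma$ be the subordinator with $\E e^{-\phi\sigma(x)}=e^{-xf(\phi)}$, which is sent to $+\infty$ at rate $a$. Its inverse is
\[
L(t)=\inf\{x\geq0:\sigma(x)>t\}.
\]
All moments of $L(t)$ are finite, since $\PP(L(t)>x)\leq\PP(\sigma(x)\leq t)\leq e^{t-xf(1)}$.

We need a simple property of convolutions.
\begin{enumerate}
\item[(C)] If $v,w$ are integrable on $(0,1)$ and bounded on $[\delta,\infty)$ for each $\delta>0$, then $v*w$ is continuous on $(0,\infty)$.
\end{enumerate}
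To see this, cut both functions at $\delta$. The convolution of the two initial pieces vanishes on $(2\delta,\infty)$. Each of the other three terms has a bounded factor and a locally integrable factor, and is continuous because translation is continuous in $L^1$.

The following two textbook results, also used in \cite{MT}, are needed only for Items (3) and (4) of Theorem \ref{main}. A Stieltjes function is a finite function on $(0,\infty)$ of the form $h(\phi)=c+\int_{[0,\infty)}(\phi+s)^{-1}m(ds)$, where $m$ is a positive measure and $c=h(\infty)\geq0$.
\begin{enumerate}
\item[(S)] A positive function $h$ is Stieltjes if and only if $1/(\phi h(\phi))$ is Stieltjes \cite[Thms 6.2 and 7.3]{SSV}.
\item[(K)] If $w\geq0$ is monotone and $\widetilde w(\phi)\sim\phi^{-\beta}\Lambda(1/\phi)$ as $\phi\to0+$, with $\beta>0$ and $\Lambda$ slowly varying at infinity, then $w(t)\sim t^{\beta-1}\Lambda(t)/\Gamma(\beta)$ as $t\to\infty$. This is Karamata's theorem \cite[Section XIII.5, Thm 4]{Feller}.
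\end{enumerate}
By Bernstein's theorem, the completely monotone functions on $(0,\infty)$ are those of the form $\int_{[0,\infty)}e^{-st}m(ds)$. Taking Laplace transforms, and noting that $\widetilde w(\infty)=0$, we see that a continuous $w\geq0$ with finite Laplace transform is completely monotone if and only if $\widetilde w$ is Stieltjes.

\subsection{Relaxation equations}
For $\lambda\leq0$, the two problems studied in \cite{MT} are
\begin{align}
\frac{d}{dt}(k*q)(t)-k(t)q(0)&=\lambda q(t), & q(0)&=1,\label{P1}\\
\frac{d}{dt}q(t)&=\lambda\frac{d}{dt}(M*q)(t), & q(0)&=1.\label{P2}
\end{align}
By a solution we mean a continuous function on $[0,\infty)$ for which the indicated derivatives exist, and the equation holds, at every $t>0$. No growth condition is imposed. We begin with the observation on which the proof rests.

\begin{prop}\label{nojump}
Under \eqref{H}, the kernels $k$ and $M$ are continuous on $(0,\infty)$, and $(k*M)(t)=1$ for every $t>0$.
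\end{prop}

\begin{proof}
By \eqref{kM} we have $k*M=1$ almost everywhere, and hence everywhere by (C). Fix $\delta>0$ and let $J=M(2\delta-)-M(2\delta+)\geq0$. For $0\leq h<\delta$, the identity at time $2\delta+h$ reads
\[
1=\int_0^\delta k(s)M(2\delta+h-s)\,ds+\int_0^{\delta+h}M(s)k(2\delta+h-s)\,ds .
\]
Compare $h>0$ with $h=0$. Neither integrand increases at any $s\in(0,\delta)$. On $(0,h)$ the first one drops by at least $Jk(h)$, because there $2\delta-s<2\delta<2\delta+h-s$. On the added interval $(\delta,\delta+h)$ the second one is at most $M(\delta)k(\delta)$. The total is unchanged, so
\[
h\,Jk(h)\leq h\,M(\delta)k(\delta).
\]
Divide by $h$ and let $h\to0$. Since $k(0+)=\infty$, we get $J=0$. Thus $M$ is continuous, and so is $k$ by symmetry.
\end{proof}

\begin{te}\label{main}
Assume \eqref{H}. For each $\lambda\leq0$, the function
\begin{equation}\label{qdef}
t\mapsto q(\lambda,t)=\E\big[e^{\lambda L(t)}\big]
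\end{equation}
is bounded and continuous on $[0,\infty)$, belongs to $C^1((0,\infty),\mathbb R)$ with
\begin{equation}\label{bound}
\lambda\bar\nu^\star(t)\leq\partial_tq(\lambda,t)\leq0,
\end{equation}
and is the unique solution to \eqref{P1}. In addition:
\begin{enumerate}
\item It is the unique solution to \eqref{P2}.
\item For each $t\geq0$, the map $\theta\mapsto q(-\theta,t)$ is completely monotone on $[0,\infty)$, and $q(0,t)=1$.
\item If $\bar\nu$ is completely monotone, then so is $q(\lambda,\cdot)$ for every $\lambda\leq0$. Conversely, if $q(\lambda,\cdot)$ is completely monotone for some $\lambda<0$, then so is $\bar\nu$.
\item If $f$ varies regularly at $0+$ with index $\rho\in[0,1)$ and $\lambda<0$, then $\bar\nu$ and $q(\lambda,\cdot)$ vary regularly at infinity with index $-\rho$, and
\[
q(\lambda,t)\sim\frac{\bar\nu(t)}{a-\lambda}\quad\text{as }t\to\infty,\qquad\int_0^\infty q(\lambda,t)\,dt=\infty .
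\]
\end{enumerate}
\end{te}

\begin{proof}
Fix $\lambda\leq0$ and write $q=q(\lambda,\cdot)$, so that $0<q\leq1$.

We start with regularity. The measure
\[
U_\lambda(dt)=\int_0^\infty e^{\lambda x}\,\PP(\sigma(x)\in dt)\,dx
\]
on $[0,\infty)$ has Laplace transform $1/(f-\lambda)$. In particular $U_0(dt)=M(t)\,dt$ by \eqref{kM}. Since $U_\lambda\leq U_0$, the measure $U_\lambda$ has a density $r$ with $0\leq r\leq M$. The set $\{x\geq 0:\sigma(x)\leq t\}$ is an interval with endpoints $0$ and $L(t)$, and so
\begin{equation}\label{qr}
q(t)=1+\lambda\,\E\int_0^{L(t)}e^{\lambda x}\,dx=1+\lambda U_\lambda[0,t]=1+\lambda\int_0^tr(s)\,ds,\qquad t\geq0 .
\end{equation}
Inverting the identity $\frac1{f-\lambda}=\frac1f+\frac{\lambda}{f(f-\lambda)}$ gives
\begin{equation}\label{res}
r=M+\lambda\,M*r\quad\text{almost everywhere.}
\end{equation}
The right-hand side is continuous on $(0,\infty)$ by Proposition \ref{nojump} and (C), so we may take $r$ continuous. Now \eqref{qr} shows that $q$ is continuous on $[0,\infty)$ with $q(0)=1$, and is $C^1$ on $(0,\infty)$ with $q'=\lambda r$. This also gives \eqref{bound}.

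We turn to the two equations. By \eqref{qr},
\begin{equation}\label{qLT}
\widetilde q(\phi)=\frac{f(\phi)}{\phi\,(f(\phi)-\lambda)}=\frac{\widetilde k(\phi)}{f(\phi)-\lambda}.
\end{equation}
It follows that
\begin{equation}\label{integrated}
k*q=1*(k+\lambda q),\qquad M*q=1*r,
\end{equation}
since in each case both sides are continuous and have the same Laplace transform. The functions $k+\lambda q$ and $r$ are continuous on $(0,\infty)$, so we can differentiate \eqref{integrated} at every $t>0$. As $q'=\lambda r$, this yields \eqref{P1} and \eqref{P2}.

For uniqueness, let $y$ be the difference of two solutions to the same problem. Then $y$, $k*y$ and $M*y$ are continuous on $[0,\infty)$ and vanish at zero. In the case of \eqref{P2}, integration gives
\begin{equation}\label{hom}
y=\lambda\,M*y .
\end{equation}
In the case of \eqref{P1} it gives $k*y=\lambda\,(1*y)$. Convolving with $M$ and differentiating, we obtain \eqref{hom} again. For $T>0$ put $S=\max_{t\leq T}e^{-\phi t}|y(t)|$. Then \eqref{hom} implies $S\leq|\lambda|\widetilde M(\phi)S=|\lambda|S/f(\phi)$. Choosing $\phi$ with $f(\phi)>|\lambda|$ shows that $y=0$. This proves the main assertion and Item (1).

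Item (2) follows from \eqref{qdef}, since $(-\partial_\theta)^nq(-\theta,t)=\E[L(t)^ne^{-\theta L(t)}]\geq0$.

In Item (3) the case $\lambda=0$ is trivial, so let $\lambda<0$. By (S) and Bernstein's theorem, $k$ and $q$ are completely monotone exactly when, respectively,
\[
\frac1{\phi\,\widetilde k(\phi)}=\frac1{f(\phi)}\qquad\text{and}\qquad\frac1{\phi\,\widetilde q(\phi)}=1+\frac{|\lambda|}{f(\phi)}
\]
are Stieltjes functions. These two conditions are equivalent. Indeed, the second function tends to $1$ at infinity, and the Stieltjes class is preserved by multiplying by a positive constant, adding a positive constant, and subtracting the limit at infinity.

For Item (4), write $f(\phi)=\phi^\rho\Lambda(1/\phi)$ with $\Lambda$ slowly varying. Then $\widetilde k(\phi)=\phi^{\rho-1}\Lambda(1/\phi)$. Since $f(0+)=a$, \eqref{qLT} gives $\widetilde q(\phi)\sim\widetilde k(\phi)/(a-\lambda)$ as $\phi\to0+$. Both $k$ and $q$ are monotone, so (K) with $\beta=1-\rho$ yields
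\[
(a-\lambda)\,q(t)\sim\frac{t^{-\rho}\Lambda(t)}{\Gamma(1-\rho)}\sim k(t)\qquad\text{as }t\to\infty .
\]
Lastly, $\int_0^\infty q(t)\,dt=\widetilde q(0+)=\infty$ because $\rho<1$.
\end{proof}

\begin{os}\label{compare}
Theorem \ref{main} contains \cite[Thm 2.1]{MT}. There $f$ is special with $b=0$, and satisfies Orey's condition: for some $C>0$ and $\gamma\in(0,2)$,
\begin{equation}\label{orey}
\int_0^\varepsilon s^2\,\nu(ds)>C\varepsilon^\gamma\quad\text{for all small }\varepsilon>0 .
\end{equation}
The left-hand side is at most $\varepsilon^2\nu(0,\infty)$, so \eqref{H} follows. It is also assumed in \cite{MT} that $\bar\nu$ is absolutely continuous away from zero, that $\nu$ has a bounded density away from zero if $\gamma\geq3/2$, and that solutions are exponentially bounded. None of this was used above.

The condition $\nu(0,\infty)=\infty$ cannot be dropped. A solution to \eqref{P1} with $\lambda<0$ satisfies $k*(q-1)=\lambda\,(1*q)\sim\lambda t$ as $t\to0$, whereas the left-hand side is $o(t)$ if $k$ is bounded.
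\end{os}

\begin{os}\label{density}
The density of $L(t)$, found by Meerschaert and Scheffler \cite[Thm 3.1]{MS}, is the starting point in \cite{MT}. Here it is a by-product. By \eqref{qLT} and (C) we have $q=k*r$ on $(0,\infty)$. By the definition of $U_\lambda$, this says that
\[
\E e^{\lambda L(t)}=\int_0^\infty e^{\lambda x}\,l(x,t)\,dx,\qquad l(x,t):=\E\big[k(t-\sigma(x));\,\sigma(x)<t\big],
\]
for all $\lambda\leq0$ and $t>0$. Hence $L(t)$ has density $l(\cdot,t)$.
\end{os}

Several ingredients of the proof come from earlier work. Equations \eqref{qr} and \eqref{res} are standard in the theory of completely positive kernels of Cl\'ement and Nohel \cite{CN}; see also Pr\"uss \cite[Section 4]{Pruss}. By themselves they make $q$ absolutely continuous. For subordinators with positive drift, Chan, Kyprianou and Savov \cite{CKS} and D\"oring and Savov \cite{DS} used renewal equations to study the smoothness of potential densities. Chen \cite[Thm 2.3]{Chen} solved the operator form of \eqref{P1} through its integrated version, for subordinators that need not be special, and Bio\v{c}i\'c and Toaldo \cite[Thm 4.3]{BT} allow killing. Ascione \cite{Asc} verified the integrated equation by Laplace transforms, and used Bielecki's weighted maximum norm for uniqueness, as we do. The arguments for Items (3) and (4) are condensed forms of those in \cite{MT}, and the direct half of Item (3) goes back to Kochubei \cite[Thm 2]{Koch}. Our contribution is the passage to $C^1$ regularity through Proposition \ref{nojump}. We know of no reference for that proposition, although so elementary a fact may have been noticed before.

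\subsection{Time-changed semigroups}
The bound \eqref{bound} is linear in $\lambda$, which allows us to replace $\lambda$ by an operator. Let $A$ be self-adjoint and dissipative on a Hilbert space $\HH$. Let $E$ be its spectral measure, which is carried by $(-\infty,0]$, and put $T_x=e^{xA}$. Consider the problems
\begin{align}
\frac{d}{dt}(k*g)(t)-k(t)g(0)&=Ag(t), & g(0)&=u,\label{A1}\\
\frac{d}{dt}g(t)&=\frac{d}{dt}(M*Ag)(t), & g(0)&=u.\label{A2}
\end{align}
A solution is a continuous function $g:[0,\infty)\to\HH$ with values in $\Dom(A)$ for which the indicated Bochner integrals and derivatives exist, and the equation holds, at every $t>0$. The next result contains \cite[Thm 2.5]{MT}.

\begin{te}\label{hilbert}
Assume \eqref{H} and let $u\in\Dom(A)$. Then
\[
g(t)=q(A,t)u:=\int_{(-\infty,0]}q(\lambda,t)\,E(d\lambda)u
\]
is bounded, belongs to $C^1((0,\infty),\HH)$, and is the unique solution to each of \eqref{A1} and \eqref{A2}. Moreover, for every $u\in\HH$ and $t>0$,
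\begin{equation}\label{sub}
q(A,t)u=\int_0^\infty T_xu\;l(x,t)\,dx .
\end{equation}
\end{te}

\begin{proof}
Let $m(d\lambda)=\langle E(d\lambda)u,u\rangle$. The map $h\mapsto h(A)u$ is an isometry of $L^2(m)$ into $\HH$, and $\int(1+\lambda^2)\,m(d\lambda)<\infty$. Since $0<q\leq1$, dominated convergence in $L^2(m)$ shows that $g$ and $Ag$ are bounded and continuous on $[0,\infty)$. For times in $[\delta,\infty)$, both $\partial_tq$ and the difference quotients of $q$ are bounded by $|\lambda|M(\delta)$, in view of \eqref{bound}. Hence $g$ is $C^1$ on $(0,\infty)$, again by dominated convergence.

By \eqref{qr} and \eqref{integrated} we have $k*q=1*(k+\lambda q)$ and $q=1+\lambda\,M*q$. For $v\in\HH$, integrate these identities against the complex measure $\langle E(d\lambda)u,v\rangle$, whose total variation integrates $1+|\lambda|$. Fubini's theorem gives
\[
k*g=1*(ku+Ag),\qquad g=u+M*Ag,
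\]
and differentiation yields \eqref{A1} and \eqref{A2}. Integrating the formula of Remark \ref{density} in the same way gives \eqref{sub}, and this step needs only $u\in\HH$.

Now let $y$ be the difference of two solutions to the same problem, and put $P_n=E([-n,0])$. Then $P_ny$ solves that problem with initial value zero and with $A$ replaced by $AP_n$, an operator of norm at most $n$. The uniqueness argument of Theorem \ref{main} applies with $AP_n$ in place of $\lambda$ and $n$ in place of $|\lambda|$. Thus $P_ny=0$, and letting $n\to\infty$ gives $y=0$.
\end{proof}

\section{Examples}

We close with two cases that satisfy \eqref{H} but not the hypotheses of \cite{MT}.

\begin{ex}\label{gamma}
The gamma subordinator has $f(\phi)=\log(1+\phi)$ and $\nu(ds)=s^{-1}e^{-s}\,ds$. The L\'evy density is completely monotone, so $f$ is special \cite[Prop 7.1]{SSV}. Condition \eqref{orey} fails, since $\int_0^\varepsilon s^2\,\nu(ds)\leq\varepsilon^2/2$. The transition density $t^{x-1}e^{-t}/\Gamma(x)$ is in fact unbounded for $x<1$. Theorems \ref{main} and \ref{hilbert} apply nonetheless.
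\end{ex}

\begin{ex}
Take $a=b=0$ and
\[
\bar\nu(t)=\max\Big\{\int_t^\infty s^{-1}e^{-s}\,ds,\ e^{-t/2}\Big\}.
\]
This is a maximum of log-convex functions, hence log-convex, and a Bernstein function with an unbounded log-convex tail is special \cite[Thms 10.3 and 10.11]{SSV}. Near zero, $\nu$ agrees with the measure of Example \ref{gamma}, so \eqref{orey} fails. The tail is unbounded but equals $e^{-t/2}$ for $t\geq1$, so it is not analytic and cannot be completely monotone. Thus \cite{Koch} does not apply either. By Theorem \ref{main}, for every $\lambda<0$ the problems \eqref{P1} and \eqref{P2} have the same unique solution, which is $C^1$ on $(0,\infty)$ and is not completely monotone.
\end{ex}

\end{document}
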